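\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\df}{d_F}
\DeclareMathOperator{\dwf}{d_{wF}}
\DeclareMathOperator{\gw}{gw}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ab}{\mathrm{abs}}

\title{Optimal terminal embeddings for curves in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
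\maketitle

\begin{abstract}
Psarros and Rohde showed that a random projection to $O(\eps^{-2}\log(nm))$ dimensions preserves the continuous Fr\'echet distances among $n$ polygonal curves with $m$ vertices within a factor of $1\pm\eps$. Queries and cluster centers, however, are usually not among the given curves. The best known embedding that also handles all query curves with $\ell$ vertices uses $O(\ell\eps^{-4}\log(nm))$ dimensions.

We prove that $O(\eps^{-2}\log(nm))$ dimensions suffice for all query curves at once, whatever their complexity. The random projection extends to a map on all polygonal curves that keeps the number of vertices and preserves the distance to every input curve within a factor of $1\pm\eps$. The bound is optimal for oblivious linear maps. As an application, the optimal $(k,\ell)$-center and $(k,\ell)$-median costs are preserved within $1\pm\eps$, and for the median the dimension can be made independent of $n$.
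\end{abstract}

\section{Introduction}

A time series that records $d$ quantities at $m$ moments is a sequence of $m$ points in $\RR^d$. Joining consecutive points by segments turns it into a polygonal curve. Such curves are commonly compared by the continuous Fr\'echet distance, which tolerates differences in speed and sampling. When $d$ is large, as it is for data from big sensor networks, one would like to reduce the dimension before any further processing.

Many tasks involve curves that are not part of the input. A nearest neighbor query arrives after preprocessing, and a cluster center is produced by the algorithm. For these tasks, a dimension reduction should preserve the distances from the input curves to \emph{all} curves. Such a map is called a terminal embedding. It should also keep the number of vertices of a curve, since clustering problems restrict the complexity of the centers. For points, terminal embeddings need no more dimensions than the Johnson--Lindenstrauss (JL) lemma. In this paper we show that the same is true for curves.

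\subsection{Related Work}

The JL lemma \cite{JL} embeds $n$ points into $O(\eps^{-2}\log n)$ dimensions with distortion $1+\eps$. This is optimal for $\eps\ge n^{-0.49}$, even for nonlinear maps \cite{LN,AK}. For smaller $\eps$, Jain \cite{Jain} recently obtained the sharp bound with maps that depend on the data. Terminal embeddings were introduced by Elkin, Filtser and Neiman \cite{EFN}. For points, Mahabadi et al.\ \cite{MMMR} achieved $O(\eps^{-4}\log n)$ dimensions, and Narayanan and Nelson \cite{NN} achieved $O(\eps^{-2}\log n)$.

Random projections of curves were studied by Driemel and Krivo\v{s}ija \cite{DK} and by Meintrup, Munteanu and Rohde \cite{MeMR}, whose guarantee has an additive error. Psarros and Rohde removed that error.

\begin{theorem}[\cite{PR}]\label{thm:PR}
For $n$ polygonal curves in $\RR^d$ with at most $m$ vertices each, a suitable random linear map to $O(\eps^{-2}\log(nm))$ dimensions preserves, with high probability, all their pairwise Fr\'echet and weak Fr\'echet distances within a factor of $1\pm\eps$.
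\end{theorem}

They also showed that the optimal $(k,\ell)$-median cost is preserved within a factor of $6+O(\eps)$ in $O(\eps^{-2}\ell\log(nm))$ dimensions, and within $2+O(\eps)$ in $O(\eps^{-2}\log(n\ell))$ dimensions if $\ell\ge m$. They asked whether the dependence on $n$ can be removed, as it can for points \cite{MMR}. Ebbens, Lu and Munteanu \cite{ELM} gave a short proof of Theorem~\ref{thm:PR} through subspace embeddings and extended it to other distance measures, with the same dimension.

The closest work to ours is by Munteanu, Russo, Saulpic and Schwiegelshohn \cite{MRSS}. They constructed the first terminal embedding for the Fr\'echet distance. It has $O(\ell\eps^{-4}\log(nm))$ dimensions and handles queries with at most $\ell$ vertices. Their proof gives a relative error for the distance between every point of an input curve and every point of the query. We do not obtain this pointwise guarantee, and the Fr\'echet distance does not require it.

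\subsection{Our Contributions}

We show that the dimension of Theorem~\ref{thm:PR} already suffices for a terminal embedding (Theorem~\ref{thm:main}). A random orthogonal projection to $O(\eps^{-2}\log(nm))$ dimensions extends to all polygonal curves, keeps their number of vertices, and preserves their distances to the input within $1\pm\eps$. This contains Theorem~\ref{thm:PR} and improves the dimension of \cite{MRSS} by a factor of $\ell\eps^{-2}$. No oblivious linear map does better, even for pairwise distances (Theorem~\ref{thm:lower}). Curves in the target space can also be lifted back. It follows that clustering costs are preserved within $1\pm\eps$ (Corollary~\ref{cor:cluster}). For the $(k,\ell)$-median cost, $O(\eps^{-2}\log(k\ell m/\eps))$ dimensions suffice (Theorem~\ref{thm:median}), which answers the question of \cite{PR} for that objective.

As in \cite{MMMR,NN}, we write a query vertex as its nearest input point plus a residual, find an image of the residual by the minimax theorem, and correct its length in extra coordinates. For a curve, consecutive residuals must also keep their inner product. These constraints form a chain, and in the dual problem they couple distant vertices through the inverse of a tridiagonal matrix. Resolvents play a similar role in Ball's work on Lipschitz extensions \cite{Ball}. Our main technical result (Lemma~\ref{lem:width}) says that the quadratic forms of the dual problem have, up to a constant factor, no larger Gaussian width than the input directions, however long the chain is. We apply it while repeatedly halving the dimension, a scheme also used in \cite{Jain}; see also \cite{AK}.

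\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the results we cite. Section~\ref{sec:embed} first reduces the embedding of curves to a statement on sequences of vectors. That statement is dualized in Section~\ref{sec:dual}, the width bound is proved in Section~\ref{sec:width}, and Section~\ref{sec:main} contains the main result. Section~\ref{sec:cluster} treats clustering and Section~\ref{sec:concl} lists open questions. Three routine proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
A polygonal curve with vertices $v_1,\dots,v_m\in\RR^d$, $m\ge2$, and instants $0=t_1<\dots<t_m=1$ is the map $\tau\colon[0,1]\to\RR^d$ that sends $t_i$ to $v_i$ and is affine in between. Its complexity is $|\tau|=m$. Vertices may coincide, so points are curves. For linear $f$ we write $f(\tau)=f\circ\tau$.
\end{definition}

\begin{definition}
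The Fr\'echet distance is $\df(\sigma,\tau)=\inf_{g,h}\max_{t}\|\sigma(g(t))-\tau(h(t))\|$, where $g,h\colon[0,1]\to[0,1]$ are continuous, nondecreasing, and fix $0$ and $1$. Dropping monotonicity gives the weak Fr\'echet distance $\dwf$.
\end{definition}

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices, and $\BB^d$ is the unit ball. The columns of matrices $E,H,\dots$ are $e_i,h_i,\dots$. A \emph{body} $K$ is a compact convex set with nonempty interior and $K=-K\subseteq\BB^d$. It is the unit ball of a norm $\|x\|_K\ge\|x\|$, and we put $\|H\|_K=(\sum_i\|h_i\|_K^2)^{1/2}$. By $\|B\|_\ab$ we denote the operator norm of the entrywise absolute value of $B$. It is submultiplicative, and $\|HB\|_K\le\|H\|_K\|B\|_\ab$.

For a bounded set $X$ of vectors or matrices, let $\rad(X)=\sup_{x\in X}\|x\|$. The Gaussian width of $X$ is $\gw(X)=\EE\sup_{x\in X}|\langle g,x\rangle|$, where $g$ is standard Gaussian. We use four classical facts \cite{Ver,Tal}.

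\begin{enumerate}
\item[(G1)] \emph{Sudakov--Fernique.} If $\phi$ is $\lambda$-Lipschitz and $\phi(0)=0$, then $\gw(\phi(X))\le2\lambda\gw(X)$.
\item[(G2)] \emph{Chevet.} $\gw(\{xy^\top: x\in X,\ y\in\BB^L\})\lesssim\gw(X)+\sqrt L\rad(X)$.
\item[(G3)] \emph{Concentration.} $\EE\exp(\lambda\sup_{x\in X}|\langle g,x\rangle|)\le\exp(\lambda\gw(X)+\lambda^2\rad(X)^2/2)$ for real $\lambda$. Hence $\gw(\bigcup_jX_j)\le\sup_j\gw(X_j)+\sum_j\rad(X_j)$. For $N$ sets, the sum can be replaced by $\sqrt{2\ln N}\max_j\rad(X_j)$.
\item[(G4)] \emph{Majorizing measures.} If $0\in X$, there are $\cN_j\subseteq X$ with $\cN_0=\{0\}$ and $|\cN_j|\le2^{2^j}$ such that $\sum_{j\ge0}2^{j/2}\operatorname{dist}(x,\cN_j)\lesssim\gw(X)$ for all $x\in X$.
\end{enumerate}

We also need an inequality of Araki and Yamagami, and a lemma that follows from Akcoglu's maximal ergodic theorem. The lemma is proved in the appendix.

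\begin{theorem}[\cite{AY}]\label{thm:AY}
The map $X\mapsto(XX^\top)^{1/2}$ is $\sqrt2$-Lipschitz in the Frobenius norm.
\end{theorem}

\begin{lemma}\label{lem:res}
Let $\Lambda$ be symmetric and tridiagonal with $0\preceq\Lambda\preceq I$, and let $R(t)=(\Lambda+tI)^{-1}$ for $t>0$. Then $\|R(t)\|_\ab\le1/t$. Moreover, for every matrix $E$ there is a vector $\mu$ with $\|\mu\|\le2\|E\|$ such that, for all $t>0$ and all $i$, the $i$-th column of $tER(t)$ has norm at most $\mu_i$.
\end{lemma}

\section{Random Projections Extend to All Curves}\label{sec:embed}

We begin with the property of a linear map that makes the extension possible.

\begin{definition}\label{def:sim}
Let $W\subseteq\RR^d$ be a union of subspaces and let $\Phi,\Psi$ be linear maps on $\RR^d$. We say that $\Psi$ \emph{$\eta$-simulates} $\Phi$ on $W$ if, for every sequence $e_1,\dots,e_\ell$ ($\ell\ge2$) in the codomain of $\Phi$, there are $e'_1,\dots,e'_\ell$ in the codomain of $\Psi$ such that for all $w\in W$, all $\alpha,\beta\in\RR$ and all $i$,
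\begin{align}
\bigl|\|\Psi w\|^2-\|\Phi w\|^2\bigr|&\le\eta\|\Phi w\|^2,\label{eq:a}\\
|\langle e_i',\Psi w\rangle-\langle e_i,\Phi w\rangle|&\le\eta\|e_i\|\|\Phi w\|,\label{eq:b}\\
\|\alpha e_i'+\beta e_{i+1}'\|^2&\le\|\alpha e_i+\beta e_{i+1}\|^2+\eta(\alpha^2\|e_i\|^2+\beta^2\|e_{i+1}\|^2).\label{eq:c}
\end{align}
\end{definition}

Simulations compose. If each map in a chain $\eta_a$-simulates its predecessor and $\sum_a\eta_a\le1/2$, then the last one $(2\sum_a\eta_a)$-simulates the first. Indeed, the squared norms on the right-hand sides grow by a factor of at most $e^{1/2}<2$ along the chain, and the errors add.

As in \cite{ELM}, the relevant subspaces are spanned by a few input vertices.

\begin{lemma}\label{lem:curve}
Let $T$ be a finite set of polygonal curves in $\RR^d$, and let $W$ be the union of the subspaces spanned by at most six of their vertices. Suppose that $\Psi\colon\RR^d\to\RR^q$ $\eta$-simulates $\Phi$ on $W$. For every polygonal curve $\sigma$ in the codomain of $\Phi$ there is a polygonal curve $\sigma'$ in $\RR^q\times\RR^2$ with $|\sigma'|=|\sigma|$ such that, for all $\tau\in T$,
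\[
\bigl|\df(\sigma',\Psi(\tau))-\df(\sigma,\Phi(\tau))\bigr|\le9\eta\df(\sigma,\Phi(\tau)),
\]
and likewise for $\dwf$. Here $\RR^q$ is identified with $\RR^q\times\{0\}$. If $\sigma=\Phi(\tau)$ with $\tau\in T$, we can take $\sigma'=\Psi(\tau)$.
\end{lemma}

\begin{proof}
Let $X$ be the union of the curves in $T$ and let $v_1,\dots,v_\ell$ be the vertices of $\sigma$. Choose $p_i\in X$ minimizing $\|v_i-\Phi p_i\|$. Put $e_i=v_i-\Phi p_i$ and $\rho=\max_i\|e_i\|$, and take $e_i'$ from Definition~\ref{def:sim}. For each $i<\ell$, the right side of \eqref{eq:c} minus the left side is a positive semidefinite form in $(\alpha,\beta)$. Its coefficient of $\beta^2$ is the coefficient of $\alpha^2$ in the next form. So we can choose $y_1,y_2,\ldots\in\RR^2$, one after the other, such that the $i$-th form equals $\|\alpha y_i+\beta y_{i+1}\|^2$. Let $\sigma'$ have the instants of $\sigma$ and the vertices $(\Psi p_i+e_i',y_i)$. If $\sigma=\Phi(\tau)$, we take the vertices of $\tau$ as the $p_i$, and then $e_i$, $e_i'$ and $y_i$ all vanish.

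Let $\sigma(t)=(1-\lambda)v_i+\lambda v_{i+1}$ with $\lambda\in[0,1]$, and let $p\in X$. Then $w=(1-\lambda)p_i+\lambda p_{i+1}-p$ lies in $W$, and
\begin{align*}
x&:=\sigma(t)-\Phi p=\Phi w+(1-\lambda)e_i+\lambda e_{i+1},\\
x'&:=\sigma'(t)-\Psi p=\Psi w+(1-\lambda)(e_i',y_i)+\lambda(e_{i+1}',y_{i+1}).
\end{align*}
The vectors $(e_i',y_i)$ satisfy \eqref{eq:c} with equality. Expanding both squares and using \eqref{eq:a} and \eqref{eq:b}, we get
\[
\bigl|\|x'\|^2-\|x\|^2\bigr|\le\eta(\|\Phi w\|+\rho)^2\le\eta(\|x\|+2\rho)^2.
\]
Now fix $\tau\in T$ and reparameterizations $g,h$, monotone or not. Let $r$ and $r'$ be the maximum distances they give for $(\sigma,\Phi(\tau))$ and $(\sigma',\Psi(\tau))$. Every $v_i$ is matched to a point of $\Phi(X)$, so $\rho\le r$. Thus $|r'^2-r^2|\le9\eta r^2$, which implies $|r'-r|\le9\eta r$. Take the infimum over $g,h$.
\end{proof}

\subsection{The dual problem}\label{sec:dual}

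We now show that a map simulates the identity once it preserves certain quadratic forms.

\begin{definition}
For a body $K$, let $\cQ(K)$ be the set of all matrices $E\Lambda E^\top$, where $\ell$ is arbitrary, $E\in\RR^{d\times\ell}$, and $\Lambda$ is symmetric and tridiagonal, with
\[
0\prec\Lambda\preceq I,\qquad\|E\|\le1,\qquad\|E\Lambda\|_K\le1.
\]
\end{definition}

\begin{lemma}\label{lem:dual}
Let $W$ be a union of subspaces, $K\supseteq W\cap\BB^d$ a body, and $0<\delta\le1/4$. Suppose that $|\langle\Pi^\top\Pi-I,Q\rangle|\le\delta$ for all $Q\in\cQ(K)$. Then $\Pi$ and the identity $22\delta$-simulate each other on $W$.
\end{lemma}

\begin{proof}
Let $(\Phi,\Psi)$ be $(I,\Pi)$ or $(\Pi,I)$. Taking $\ell=1$, $E=x/\|x\|$ and $\Lambda=\|x\|/\|x\|_K$ in the hypothesis gives $|\|\Pi x\|^2-\|x\|^2|\le\delta\|x\|\|x\|_K$. This proves \eqref{eq:a} and $\|\Phi w\|\ge\|w\|/2$ on $W$. It also gives $\|\Psi x\|\ge\|x\|-\delta\|x\|_K$, and hence for matrices
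\begin{equation}\label{eq:dev}
\|\Psi X\|\ge\|X\|-\delta\|X\|_K.
\end{equation}

Conditions \eqref{eq:b} and \eqref{eq:c} are preserved when $e_i$ and $e_i'$ are scaled together, so we assume $\|e_i\|=1$. Let $\mathcal D$ be the convex hull of two kinds of pairs $(H,M)$. In the first kind, $M=0$, one column of $H$ is in $K$, and the others vanish. In the second kind, $H=0$ and $M=vv^\top$ for a unit vector $v\in\RR^\ell$ supported on two consecutive coordinates. Put
\[
\varphi(E',H,M)=\bigl(2\langle E,\Phi H\rangle-\tr EME^\top\bigr)-\bigl(2\langle E',\Psi H\rangle-\tr E'ME'^\top\bigr).
\]
If $\varphi(E',\cdot)\le22\delta$ on $\mathcal D$, then the columns of $E'$ satisfy \eqref{eq:b} and \eqref{eq:c}. The function $\varphi$ is convex in $E'$ and linear in $(H,M)$, and $\mathcal D$ is compact. By the minimax theorem \cite{Sion}, it suffices to find, for each fixed $(H,M)\in\mathcal D$, some $E'$ with $\varphi\le21\delta$.

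We have $\sum_i\|h_i\|_K+\tr M\le1$, and $M$ is tridiagonal with $0\preceq M\preceq2\operatorname{diag}(M)$. Let $D$ be diagonal with $D_{ii}=\|h_i\|_K+4M_{ii}+1/\ell$. Replace $E,E',H,M$ by $ED^{1/2}$, $E'D^{1/2}$, $HD^{-1/2}$, $D^{-1/2}MD^{-1/2}$. This does not change $\varphi$, and now
\[
\|E\|^2\le5,\qquad\|H\|_K\le1,\qquad0\preceq M\preceq I/2.
\]
Let $R(t)=(M+tI)^{-1}$ and $g_\Phi(t)=\tr\Phi HR(t)H^\top\Phi^\top$, and define $g_\Psi$ likewise. Completing the square shows that the first bracket of $\varphi$ is at most $g_\Phi(t)+5t$ for every $t>0$. For $E'=\Psi HR(\delta)$, the second bracket is at least $g_\Psi(\delta)$.

Let $t$ be the least number with $t\ge\delta$ and $\|HR(t)\|\le4$. Then $t\le1/4$, so $\frac1{16}HR(t)H^\top\in\cQ(K)$, as witnessed by $\Lambda=M+tI$. Therefore $g_\Phi(t)\le g_\Psi(t)+16\delta$. For $\delta\le u<t$, inequality \eqref{eq:dev} and Lemma~\ref{lem:res} give $\|\Psi HR(u)\|\ge4-\delta/u\ge3$. Hence
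\[
g_\Psi(\delta)-g_\Psi(t)=\int_\delta^t\|\Psi HR(u)\|^2\,du\ge9(t-\delta).
\]
Altogether, $\varphi\le16\delta+5t-9(t-\delta)\le21\delta$.
\end{proof}

\subsection{Bounding the width}\label{sec:width}

This section proves our main technical lemma. Note that the bound does not depend on $\ell$.

\begin{lemma}\label{lem:width}
For every body $K$ we have $\gw(\cQ(K))\lesssim\max\{1,\gw(K)\}$.
\end{lemma}

For $\omega\ge1$, dividing $\Lambda$ by $\omega$ shows that $\cQ(K)/\omega\subseteq\cQ(K/\omega)$. We therefore assume $\gw(K)\le1$ for the rest of this section.

Take the sets $\cN_j$ of (G4) for $K$. Let $K'$ be the closed convex hull of $K$ and all vectors $\pm2^{-j/2}(x-y)/\|x-y\|$ with $j\ge1$, $x\in\cN_j$, $y\in\cN_{j-1}$ and $x\ne y$. It is a body, and $\gw(K')\lesssim1$ by (G3). Define
\[
|x|_j=\max\{\|x\|_{K'},\,2^{j/2}\|x\|\}.
\]
For $h\ne0$, let $\pi_j(h)$ be $\|h\|_K$ times a point of $\cN_j$ nearest to $h/\|h\|_K$. Let $\pi_j(0)=0$, $\pi_\infty(h)=h$ and $\alpha_j(h)=2^{j/2}\|\pi_j(h)-\pi_{j-1}(h)\|$. By (G4) and the choice of $K'$, for $0\le a<b\le\infty$,
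\begin{equation}\label{eq:chain}
|\pi_b(h)-\pi_a(h)|_a\le\sum_{a<j\le b}\alpha_j(h),\qquad\sum_{j\ge1}\alpha_j(h)\lesssim\|h\|_K.
\end{equation}

We first treat matrices of small trace that involve few columns.

\begin{lemma}\label{lem:local}
For $j\ge0$ and $L=2^j$, let $\cA_j$ be the set of symmetric positive semidefinite matrices of the form
\begin{equation}\label{eq:rep}
Q=\sum_{i=1}^L(a_i+b_i)e_i^\top,\qquad\text{each }a_i\text{ a multiple of a point of }\cN_j,
\end{equation}
with $\sum_i|b_i|_j\|e_i\|\le1$ and $\tr Q\le1/L$. Then $\gw(\bigcup_j\cA_j)\lesssim1$.
\end{lemma}

\begin{proof}
Fix $j$ and a subspace $S$ spanned by $L$ points of $\cN_j$, and consider those $Q$ with all $a_i\in S$. Such a $Q$ has rank at most $L$. Choose $V\in\RR^{d\times L}$ whose nonzero columns are an orthonormal basis of its range, and let
\[
X=QV=\sum_i(a_i+b_i)(V^\top e_i)^\top.
\]
Then $Q=(XX^\top)^{1/2}$ and $\|X\|=\|Q\|\le1/L$. By Theorem~\ref{thm:AY} and (G1), it suffices to bound the width of the set of these $X$.

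Let $P$ be the orthogonal projection onto $S$. The matrices $PX$ have norm at most $1/L$ and lie in a space of dimension at most $L^2$, so their width is at most $1$. The matrix $(I-P)X$ is the image under $I-P$ of a point in the convex hull of $\{bc^\top:|b|_j\le1,\ c\in\BB^L\}$. By (G1) and (G2), these matrices have width $\lesssim\gw(K')+\sqrt L\,2^{-j/2}\lesssim1$.

There are at most $2^{L^2}$ choices of $S$, and $\rad(\cA_j)\le1/L$. So (G3) gives $\gw(\cA_j)\lesssim1$. Since $\sum_j\rad(\cA_j)\le2$, a second application of (G3) finishes the proof.
\end{proof}

Let $[\,\cdot\,]$ be the norm on symmetric matrices whose unit ball is the closed convex hull of $\pm\bigcup_j\cA_j$. Every positive semidefinite $Q$ of the form \eqref{eq:rep} satisfies
\begin{equation}\label{eq:local}
[Q]\le\sum_i|b_i|_j\|e_i\|+L\tr Q.
\end{equation}
The case $j=0$ gives $[xx^\top]\le2\|x\|\|x\|_{K'}$. To bound $[xy^\top+yx^\top]$, rescale so that $\|x\|=\|y\|$ and polarize. Summing over columns, we obtain for matrices $X,Y$ and symmetric $B$
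\begin{align}
[XY^\top+YX^\top]&\lesssim\sum_i\|x_i\|\|y_i\|_{K'}+\|X\|_{K'}\|Y\|,\label{eq:bil}\\
[XBX^\top]&\lesssim\|B\|_\ab\|X\|\|X\|_{K'}.\label{eq:quad}
\end{align}

\begin{proof}[Proof of Lemma~\ref{lem:width}]
Let $Q=E\Lambda E^\top\in\cQ(K)$ and $H=E\Lambda$, so that $Q=H\Lambda^{-1}H^\top$. By Lemma~\ref{lem:local}, it suffices to prove $[Q]\lesssim1$. We split $\Lambda^{-1}$ into scales and match each scale with a range of the levels $j$ in \eqref{eq:chain}. Each level will belong to only $O(1)$ ranges, which is why the sum over scales stays bounded.

\medskip\noindent\emph{Splitting into scales.}
Let $s_0$ be a large absolute constant, $s_r=s_{r-1}^{11/10}$ and $t_r=s_r^{-11}$. Then $t_{r-1}=s_r^{-10}$ and $\sum_r1/s_r\lesssim1$. With $R(t)=(\Lambda+tI)^{-1}$ and $\Delta_r=R(t_r)-R(t_{r-1})$, we have
\[
\Lambda^{-1}=R(t_0)+\sum_{r\ge1}\Delta_r,\qquad\|\Delta_r\|_\ab\le2s_r^{11}.
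\]
By \eqref{eq:quad}, $[HR(t_0)H^\top]\lesssim1$. For $r\ge1$, let $j_r^-=\lfloor9\log_2s_r\rfloor$ and $j_r^+=\lceil24\log_2s_r\rceil$. Let $H_r$ have the columns $\pi_{j_r^+}(h_i)$, and let $Y_r=H-H_r$. By \eqref{eq:chain}, $\|H_r\|_{K'}\lesssim1$, $\|Y_r\|_{K'}\lesssim1$ and $\|Y_r\|\lesssim s_r^{-12}$. We expand
\begin{equation}\label{eq:split}
H\Delta_rH^\top=H_r\Delta_rH_r^\top+(H\Delta_rY_r^\top+Y_r\Delta_rH^\top)-Y_r\Delta_rY_r^\top.
\end{equation}
By \eqref{eq:quad}, $[Y_r\Delta_rY_r^\top]\lesssim1/s_r$, which is summable.

\medskip\noindent\emph{The cross terms.}
Let $U_r=Y_r-Y_{r+1}$ and
\[
F_r=H\bigl(R(t_r)-R(t_0)\bigr)=t_0ER(t_0)-t_rER(t_r).
\]
Exchanging the order of summation gives $\sum_{r\ge1}H\Delta_rY_r^\top=\sum_{r\ge1}F_rU_r^\top$. We have $\|F_r\|_{K'}\|U_r\|\lesssim1/s_r$. The $i$-th column of every $F_r$ has norm at most $2\mu_i$, with $\mu$ from Lemma~\ref{lem:res}. By \eqref{eq:chain}, the $K'$-norms of the $i$-th columns of the $U_r$ sum to $O(\|h_i\|_K)$. So by \eqref{eq:bil}, the sum over $r$ of the middle terms of \eqref{eq:split} has norm
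\[
\lesssim\sum_i\mu_i\|h_i\|_K+\sum_r1/s_r\lesssim1.
\]

\medskip\noindent\emph{Approximation by a banded matrix.}
Fix $r\ge1$ and write $s=s_r$, $t=s^{-11}$, $t'=s^{-10}$ and $x_r=\|H\Delta_r\|$. Then $\Delta_r=\psi(\Lambda)^2$ for
\[
\psi(\lambda)=\sqrt{\frac{t'-t}{(\lambda+t)(\lambda+t')}}.
\]
On $[0,1]$ we have $\psi(\lambda)\le s^{11/2}$ and $\lambda\psi(\lambda)\le s^{-5}$. On the half-plane $\operatorname{Re}\lambda\ge-t/2$, the function $\psi$ is analytic and bounded by $2t^{-1/2}$. This half-plane contains the Bernstein ellipse of $[0,1]$ with parameter $1+\sqrt t$. Hence the $a$-th Chebyshev coefficient of $\psi$ is at most $4t^{-1/2}(1+\sqrt t)^{-a}$ in absolute value \cite[Theorem~8.1]{Tre}. The $a$-th Chebyshev polynomial evaluated at $2\Lambda-I$ has operator norm at most $1$ and bandwidth $a$, so its $\|\cdot\|_\ab$-norm is at most $2a+1$.

Let $B$ be the Chebyshev series of $\psi(\Lambda)$ truncated at degree $\nu=\lceil s^6\rceil$. It is symmetric and has bandwidth $\nu$. The bounds above give $\|\psi(\Lambda)\|_\ab\le s^{O(1)}$ and $\|\psi(\Lambda)-B\|_\ab\le s^{O(1)}e^{-\sqrt s/2}$. In particular,
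\[
\|\psi(\Lambda)-B\|_\ab+\|\Delta_r-B^2\|_\ab\lesssim s^{-5}.
\]
Put $Z=H_rB$. By \eqref{eq:quad}, $[H_r\Delta_rH_r^\top-ZZ^\top]\lesssim s^{-5}$. From $H_r=E\Lambda-Y_r$ we get
\begin{equation}\label{eq:Z}
\|B\|_\op^2\lesssim s^{11},\qquad\|Z\|^2\lesssim s^{-10},\qquad\|ZB\|\le x_r+O(1/s).
\end{equation}

\medskip\noindent\emph{Cutting into intervals.}
Let $L=2^{j_r^-}$, so that $s^9/2<L\le s^9$. Cut $\{1,\dots,\ell\}$ into intervals $J$, placing cuts $L-2\nu$ apart with a uniformly random offset. Call an index \emph{marginal} if it is within distance $2\nu$ of a cut. Each index is marginal with probability $O(s^{-3})$. By \eqref{eq:Z}, we can fix an offset for which the marginal columns of $Z$ have total squared norm $O(s^{-13})$.

Let $Z_J$ be $Z$ with the columns outside $J$ set to zero, and let $E_J=Z_JB$. Then
\[
ZZ^\top=\sum_JZ_JZ_J^\top,\qquad Z_JZ_J^\top=H_rE_J^\top.
\]
The nonzero columns of $E_J$ lie in the set $J^+$ of indices within distance $\nu$ of $J$. We have $|J^+|\le L$, and each index lies in at most three of the sets $J^+$.

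If no cut is within distance $\nu$ of $i$, then column $i$ of $E_J$ equals column $i$ of $ZB$ for one $J$ and vanishes for all others. Otherwise, it depends only on the marginal columns of $Z_J$. Therefore
\[
\sum_J\|E_J\|^2\le\|ZB\|^2+O(s^{-13})\|B\|_\op^2\lesssim x_r^2+s^{-2}.
\]
Apply \eqref{eq:local} to each $Z_JZ_J^\top$, with $j=j_r^-$, $a_i=\pi_{j_r^-}(h_i)$ and $b_i=\pi_{j_r^+}(h_i)-a_i$. By \eqref{eq:chain}, $|b_i|_j$ is at most
\[
\beta_{r,i}:=\sum_{j_r^-<j'\le j_r^+}\alpha_{j'}(h_i).
\]
Write $\beta_r=(\beta_{r,i})_i$. The Cauchy--Schwarz inequality and $L\|Z\|^2\lesssim1/s$ yield
\begin{equation}\label{eq:scale}
[H_r\Delta_rH_r^\top]\lesssim\|\beta_r\|(x_r+1/s_r)+1/s_r.
\end{equation}

\medskip\noindent\emph{Summing over scales.}
The matrices $\Lambda\Delta_r$ commute, are positive semidefinite, and sum to at most $I$. Hence $\sum_rx_r^2=\sum_r\|E\Lambda\Delta_r\|^2\le1$. Since $\log s_r$ grows geometrically, each level lies in $O(1)$ of the ranges $(j_r^-,j_r^+]$. So \eqref{eq:chain} gives $\sum_r\beta_{r,i}\lesssim\|h_i\|_K$, and thus $\sum_r\|\beta_r\|^2\lesssim1$. By Cauchy--Schwarz, the right sides of \eqref{eq:scale} sum to $O(1)$.
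\end{proof}

\subsection{Main result}\label{sec:main}

We transfer the width bound from Gaussian matrices to projections that halve the dimension.

\begin{lemma}\label{lem:half}
Let $K\subset\RR^{2q}$ be a body, and let $\Pi$ be $\sqrt2$ times the first $q$ rows of a uniformly random orthogonal matrix of order $2q$. For $u>0$, with probability at least $1-e^{-u}$,
\[
\delta:=\sup_{Q\in\cQ(K)}|\langle\Pi^\top\Pi-I,Q\rangle|\lesssim\frac{1+\gw(K)+\sqrt u}{\sqrt q}.
\]
\end{lemma}

\begin{proof}
Let $G$ be a standard Gaussian matrix of order $2q$ and $S=(G+G^\top)/2$. Let $P$ be the projection onto the eigenvectors of the $q$ largest eigenvalues of $S$. Then $A=2P-I$ is distributed as $\Pi^\top\Pi-I$. By orthogonal invariance, $\EE[S\mid P]$ is a fixed linear combination of $P$ and $I-P$. Since $\EE\tr S=0$, it equals $\kappa A$, where $2q\kappa=\EE\langle S,A\rangle$.

The matrix $A$ maximizes $\langle S,\cdot\rangle$ among symmetric orthogonal matrices of trace zero. Compare it with $\left(\begin{smallmatrix}0&O\\O^\top&0\end{smallmatrix}\right)$ for orthogonal $O$. This shows that $\langle S,A\rangle$ is at least twice the nuclear norm of the off-diagonal $q\times q$ block $S'$ of $S$. That norm is at least $\|S'\|^2/\|S'\|_\op$, whose expectation is at least $(\EE\|S'\|)^2/\EE\|S'\|_\op\gtrsim q^{3/2}$. So $\kappa\gtrsim\sqrt q$.

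The members of $\cQ(K)$ are symmetric and have norm at most $1$. Jensen's inequality and (G3) give, for $\lambda>0$,
\[
\EE e^{\lambda\kappa\delta}\le\EE\exp\Bigl(\lambda\sup_{Q\in\cQ(K)}|\langle G,Q\rangle|\Bigr)\le\exp\bigl(\lambda\gw(\cQ(K))+\lambda^2/2\bigr).
\]
Apply Lemma~\ref{lem:width} and Markov's inequality with $\lambda=\sqrt{2u}$.
\end{proof}

We can now define the embedding. Given $d$ and $d'\ge3$, let $q=d'-2$ and let $b\ge1$ be least with $2^bq\ge d$. Let $\iota\colon\RR^d\to\RR^{2^bq}$ append zeros, and let $\Theta$ consist of the first $q$ rows of a uniformly random orthogonal matrix of order $2^bq$. Put $\Pi=2^{b/2}\Theta\iota$ and
\begin{equation}\label{eq:f}
f\colon\RR^d\to\RR^{d'},\qquad f(x)=(\Pi x,0,0).
\end{equation}
The distribution of $f$ depends only on $d$ and $d'$, and $\EE\|f(x)\|^2=\|x\|^2$.

\begin{theorem}\label{thm:main}
Let $T$ be a set of $n$ polygonal curves in $\RR^d$ of complexity at most $m$, and let $\eps,\gamma\in(0,1/2]$. Let $f$ be as in \eqref{eq:f} with $d'\ge C\eps^{-2}\log(nm/\gamma)$, where $C$ is an absolute constant. With probability at least $1-\gamma$, the following two statements hold.
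\begin{enumerate}
\item[(i)] There is a map $F$ from all polygonal curves in $\RR^d$ to polygonal curves in $\RR^{d'}$, with $|F(\sigma)|=|\sigma|$ and $F(\tau)=f(\tau)$ for $\tau\in T$, such that for every $\sigma$ and every $\tau\in T$,
\begin{align*}
|\df(F(\sigma),F(\tau))-\df(\sigma,\tau)|&\le\eps\df(\sigma,\tau),\\
|\dwf(F(\sigma),F(\tau))-\dwf(\sigma,\tau)|&\le\eps\dwf(\sigma,\tau).
\end{align*}
\item[(ii)] For every polygonal curve $\sigma'$ in $\RR^{d'}$ there is a polygonal curve $\sigma$ in $\RR^d$ with $|\sigma|=|\sigma'|$ such that $\df(\sigma,\tau)\le(1+\eps)\df(\sigma',f(\tau))$ for every $\tau\in T$, and likewise for $\dwf$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W$ be as in Lemma~\ref{lem:curve}. It is a union of at most $(nm)^6$ subspaces of dimension at most six. In distribution, $\Pi=\Pi_1\cdots\Pi_b\iota$, where the $\Pi_a\colon\RR^{2^aq}\to\RR^{2^{a-1}q}$ are independent maps as in Lemma~\ref{lem:half}.

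Condition on $\Pi_{a+1},\dots,\Pi_b$ and let $W_a=\Pi_{a+1}\cdots\Pi_b\iota W$. Let $K_a$ be the convex hull of the unit vectors of $W_a$ and the ball of radius $(2^aq)^{-1/2}$. By (G3), $\gw(K_a)\lesssim\sqrt{\log(nm)}$. Apply Lemma~\ref{lem:half} with $u=a+\ln(1/\gamma)$, and then Lemma~\ref{lem:dual}. With probability at least $1-\gamma$, for every $a$, the map $\Pi_a$ and the identity $\eta_a$-simulate each other on $W_a$, where
\[
\eta_a\lesssim\sqrt{\frac{\log(nm/\gamma)+a}{2^aq}}.
\]
For large $C$ we have $\sum_a\eta_a\le\eps/18$. By composition, $\Pi$ and $\iota$ then $(\eps/9)$-simulate each other on $W$.

Lemma~\ref{lem:curve} with $(\Phi,\Psi)=(\iota,\Pi)$ gives (i). For (ii), drop the last two coordinates of $\sigma'$, apply Lemma~\ref{lem:curve} with $(\Phi,\Psi)=(\Pi,\iota)$, and keep the first $d$ coordinates of the result. The two coordinate projections fix the input curves and do not increase distances.
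\end{proof}

The construction is effective. For given residuals, \eqref{eq:b} and \eqref{eq:c} form a semidefinite program of size polynomial in $n$, $m$, $d$, $d'$ and $|\sigma|$.

The dimension cannot be improved, even for the weaker guarantee of Theorem~\ref{thm:PR}. The proof, given in the appendix, adapts the known lower bounds for distributions over JL maps \cite{JW,KMN}.

\begin{theorem}\label{thm:lower}
Let $n\ge3$, $\eps\le1/20$ and $d\ge C\eps^{-2}\log(nm)$. Suppose that a random linear map $\RR^d\to\RR^{d'}$ has the following property: for every set of $n$ curves of complexity at most $m$, it preserves all pairwise Fr\'echet distances within $1\pm\eps$ with probability at least $2/3$. Then $d'\ge\frac1{100}\eps^{-2}\ln((n-2)m/3)$.
\end{theorem}

\section{Application to Clustering}\label{sec:cluster}

We consider the two objectives introduced by Driemel, Krivo\v{s}ija and Sohler \cite{DKS}.

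\begin{definition}
A solution is a nonempty set $\mathcal C$ of at most $k$ polygonal curves of complexity at most $\ell$. Write $\df(\tau,\mathcal C)=\min_{c\in\mathcal C}\df(\tau,c)$. The $(k,\ell)$-center cost of $\mathcal C$ is $\max_{\tau\in T}\df(\tau,\mathcal C)$. For weights $\theta\in\RR_{\ge0}^T$, the $(k,\ell)$-median cost is $\cost_\theta(T,\mathcal C)=\sum_\tau\theta_\tau\df(\tau,\mathcal C)$, and its minimum is $\opt_\theta(T)$. We omit $\theta$ when all weights are $1$.
\end{definition}

\subsection{Preserving the Optimal Cost}

\begin{corollary}\label{cor:cluster}
On the event of Theorem~\ref{thm:main}, for all $k$, $\ell$ and $\theta$ simultaneously, the optimal $(k,\ell)$-center and $(k,\ell)$-median costs of $T$ and $f(T)$ differ by a factor of at most $1+\eps$. Every $\alpha$-approximate solution for $f(T)$ lifts to an $\alpha(1+\eps)^2$-approximate solution for $T$.
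\end{corollary}

\begin{proof}
Map the centers forward by (i) and backward by (ii). In both directions their complexity is unchanged, and their distances to the input curves grow by a factor of at most $1+\eps$.
\end{proof}

\subsection{$(k,\ell)$-Median Clustering}

To remove the dependence on $n$, we combine Corollary~\ref{cor:cluster} with a weak form of the coreset theorem of \cite{MRSS}. Call $\theta$ \emph{sparse} if it has at most $(k\ell m/\eps)^{O(1)}$ nonzero entries.

\begin{theorem}[\cite{MRSS}]\label{thm:coreset}
Every finite set $T$ of curves of complexity at most $m$ has sparse weights $\theta$ such that $|\cost_\theta(T,\mathcal C)-\cost(T,\mathcal C)|\le\eps\cost(T,\mathcal C)$ for all solutions $\mathcal C$.
\end{theorem}

We need random weights that overweight no curve on average. The proof is in the appendix.

\begin{lemma}\label{lem:mix}
For $\eps\le1/4$ there is a distribution over sparse weights $\theta$ such that $\opt_\theta(T)\ge(1-3\eps)\opt(T)$ always, and $\EE\theta_\tau\le1+4\eps$ for every $\tau\in T$.
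\end{lemma}

\begin{theorem}\label{thm:median}
Let $T$ be a finite set of curves of complexity at most $m$ and let $\eps\in(0,1/2]$. Let $f$ be as in \eqref{eq:f} with $d'\ge C\eps^{-2}\log(k\ell m/\eps)$. With probability at least $0.9$,
\[
|\opt(f(T))-\opt(T)|\le\eps\opt(T).
\]
\end{theorem}

\begin{proof}
It suffices to prove the bound with error $O(\eps)$ for $\eps\le1/4$. Draw $\theta$ from Lemma~\ref{lem:mix}, independently of $f$, and apply Corollary~\ref{cor:cluster} to the support of $\theta$ with $\gamma=\eps/20$. By Markov's inequality, with probability at least $0.95$ over $f$, the corollary holds with probability at least $1-\eps$ over $\theta$. For such $f$,
\[
(1+4\eps)\opt(f(T))\ge\EE_\theta\opt_\theta(f(T))\ge\frac{(1-\eps)(1-3\eps)}{1+\eps}\opt(T).
\]

For the upper bound, fix an optimal solution for $T$. Let $c$ be the center nearest to $\tau$, and put $r=\df(\tau,c)$ and $r'=\df(f(\tau),f(c))$. An optimal matching of $\tau$ and $c$ can be chosen piecewise linear with at most $m+\ell$ breakpoints. By convexity, $r'$ is at most the largest image length of the difference vectors at these breakpoints. So $\EE r'^2\le(m+\ell)r^2$. Apply Theorem~\ref{thm:main} to $\{\tau,c\}$ with $\gamma=\eps^2/(400(m+\ell))$. Cauchy--Schwarz gives
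\[
\EE\max\{0,r'-(1+\eps)r\}\le\sqrt{\gamma(m+\ell)}\,r=\eps r/20.
\]
Summing over $\tau$ and using Markov's inequality, $\opt(f(T))\le(1+2\eps)\opt(T)$ with probability at least $0.95$.
\end{proof}

\section{Conclusion}\label{sec:concl}

For oblivious linear maps, preserving the Fr\'echet distances from the input to all curves takes the same number of dimensions, up to a constant factor, as preserving the distances within the input.

Several questions remain open. Our proof uses a uniformly random projection, and we have not shown that sparse or fast JL transforms admit the same extension. Theorem~\ref{thm:lower} does not cover maps that depend on the input. For those, the dependence on $m$ might be smaller, and the refinement of \cite{Jain} for very small $\eps$ might carry over. Finally, Theorem~\ref{thm:median} concerns only the optimal cost, whereas for points the cost of every partition is preserved \cite{MMR}.

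\begin{thebibliography}{99}\small
\bibitem{Akc} M. A. Akcoglu. A pointwise ergodic theorem in $L_p$-spaces. \emph{Canad. J. Math.} 27:1075--1082, 1975.
\bibitem{AK} N. Alon and B. Klartag. Optimal compression of approximate inner products and dimension reduction. In \emph{FOCS}, 2017.
\bibitem{AY} H. Araki and S. Yamagami. An inequality for Hilbert-Schmidt norm. \emph{Comm. Math. Phys.} 81:89--96, 1981.
\bibitem{Ball} K. Ball. Markov chains, Riesz transforms and Lipschitz maps. \emph{Geom. Funct. Anal.} 2:137--172, 1992.
\bibitem{DK} A. Driemel and A. Krivo\v{s}ija. Probabilistic embeddings of the Fr\'echet distance. In \emph{WAOA}, 2018.
\bibitem{DKS} A. Driemel, A. Krivo\v{s}ija and C. Sohler. Clustering time series under the Fr\'echet distance. In \emph{SODA}, 2016.
\bibitem{ELM} M. Ebbens, J. Lu and A. Munteanu. Dimension reduction for curves: simplified and generalized. In \emph{ESA}, 2026. arXiv:2607.03112.
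\bibitem{EFN} M. Elkin, A. Filtser and O. Neiman. Terminal embeddings. \emph{Theoret. Comput. Sci.} 697:1--36, 2017.
\bibitem{Jain} V. Jain. The sharp dimension bound in the Johnson--Lindenstrauss lemma. arXiv:2608.13782, 2026.
\bibitem{JW} T. S. Jayram and D. P. Woodruff. Optimal bounds for Johnson-Lindenstrauss transforms and streaming problems with subconstant error. \emph{ACM Trans. Algorithms} 9(3), 2013.
\bibitem{JL} W. B. Johnson and J. Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.} 26:189--206, 1984.
\bibitem{KMN} D. Kane, R. Meka and J. Nelson. Almost optimal explicit Johnson-Lindenstrauss families. In \emph{RANDOM}, 2011.
\bibitem{LS} M. Langberg and L. J. Schulman. Universal $\eps$-approximators for integrals. In \emph{SODA}, 2010.
\bibitem{LN} K. G. Larsen and J. Nelson. Optimality of the Johnson-Lindenstrauss lemma. In \emph{FOCS}, 2017.
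\bibitem{MMMR} S. Mahabadi, K. Makarychev, Y. Makarychev and I. Razenshteyn. Nonlinear dimension reduction via outer bi-Lipschitz extensions. In \emph{STOC}, 2018.
\bibitem{MMR} K. Makarychev, Y. Makarychev and I. Razenshteyn. Performance of Johnson-Lindenstrauss transform for $k$-means and $k$-medians clustering. In \emph{STOC}, 2019.
\bibitem{MeMR} S. Meintrup, A. Munteanu and D. Rohde. Random projections and sampling algorithms for clustering of high-dimensional polygonal curves. In \emph{NeurIPS}, 2019.
\bibitem{MRSS} A. Munteanu, M. Russo, D. Saulpic and C. Schwiegelshohn. Terminal dimension reduction for time series with applications. In \emph{ICML}, 2026. arXiv:2607.09490.
\bibitem{NN} S. Narayanan and J. Nelson. Optimal terminal dimensionality reduction in Euclidean space. In \emph{STOC}, 2019.
\bibitem{PR} I. Psarros and D. Rohde. Random projections for curves in high dimensions. arXiv:2207.07442, 2022.
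\bibitem{Sion} M. Sion. On general minimax theorems. \emph{Pacific J. Math.} 8:171--176, 1958.
\bibitem{Tal} M. Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.
\bibitem{Tre} L. N. Trefethen. \emph{Approximation Theory and Approximation Practice}. SIAM, 2013.
\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\appendix
\section{Missing Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:res}]
Conjugating by a diagonal sign matrix, we may assume that the off-diagonal entries of the tridiagonal matrix $\Lambda$ are nonpositive. Then $P=I-\Lambda$ has nonnegative entries and $\|P\|_\op\le1$. With $z=1/(1+t)$,
\[
tR(t)=(1-z)\sum_{a\ge0}z^aP^a=\sum_{N\ge1}(1-z)^2Nz^{N-1}\cdot\frac1N\sum_{a<N}P^a.
\]
So $R(t)$ has nonnegative entries, which gives $\|R(t)\|_\ab=\|R(t)\|_\op\le1/t$. Also, $tR(t)$ is a convex combination of the averages $\frac1N\sum_{a<N}P^a$. Akcoglu's theorem \cite{Akc} states that for such $P$ and every $x\ge0$, the coordinatewise supremum $\mu$ over $N$ of $\frac1N\sum_{a<N}P^ax$ satisfies $\|\mu\|\le2\|x\|$. Take $x=(\|e_i\|)_i$ and use the triangle inequality.
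\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N=(n-2)m$ and let $g_0,\dots,g_N$ be independent standard Gaussian vectors in $\RR^d$. Let $T$ consist of the points $0$ and $g_0$, and of $n-2$ curves whose vertices are $g_1,\dots,g_N$. The distance from $0$ to a curve is the largest norm of one of its vertices. By averaging, some fixed linear $f$ succeeds on $T$ with probability at least $2/3$. For large $C$, all $\|g_i\|^2$ lie in $(1\pm\eps)d$ with probability at least $5/6$. So with probability at least $1/2$,
\[
\|f(g_0)\|^2\ge(1-\eps)^3d\quad\text{and}\quad\|f(g_i)\|^2\le(1+\eps)^3d\ \text{ for all }i\ge1.
\]
Each $\|f(g_i)\|^2/d$ is distributed as $Y(\xi)$, for a fixed quadratic form $Y$ and a standard Gaussian $\xi\in\RR^{d'}$. Let $\mathcal E=\{x:Y(x)>(1+\eps)^3\}$ and $p=\Pr[\xi\in\mathcal E]$. Then $(1-p)^N\ge1/2$, so $p\le(\ln2)/N$. With $u=10\eps$ we have $(1+u)(1-\eps)^3>(1+\eps)^3$, so $\Pr[\sqrt{1+u}\,\xi\in\mathcal E]\ge1/2$. The density of $\sqrt{1+u}\,\xi$ with respect to the law of $\xi$ has second moment $(1-u^2)^{-d'/2}\le e^{u^2d'}$. Cauchy--Schwarz gives $1/4\le pe^{u^2d'}$, and hence $e^{100\eps^2d'}\ge N/3$.
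\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
We may assume $\opt(T)>0$. Consider the convex hull of the sparse $\theta$ with $\opt_\theta(T)\ge(1-3\eps)\opt(T)$. We must show that it meets the set $\{x:x_\tau<1+4\eps\text{ for all }\tau\}$. By the separation theorem, it suffices to find, for each probability vector $\phi$ on $T$, one such $\theta$ with $\langle\phi,\theta\rangle<1+4\eps$.

Take an optimal solution with centers $c_i$ and clusters $T_i$. For $\tau\in T_i$ define the usual sensitivity bound \cite{LS}
\[
\zeta_\tau=\df(\tau,c_i)/\opt(T)+1/|T_i|,
\]
so that $\sum_\tau\zeta_\tau\le k+1$. For every solution $\mathcal C$, averaging the triangle inequality over $T_i$ gives $\df(c_i,\mathcal C)\le2\cost(T,\mathcal C)/|T_i|$. Thus $\df(\tau,\mathcal C)\le2\zeta_\tau\cost(T,\mathcal C)$.

Discard the curves with $\zeta_\tau<\eps\phi_\tau$. They account for at most a $2\eps$ fraction of the cost of any solution. Group the others by their cluster and by the value of $\lfloor(k+1)\phi_\tau/(\eps\zeta_\tau)\rfloor$, which gives $O(k^2/\eps^2)$ groups. Apply Theorem~\ref{thm:coreset} to each group, and let $\theta$ be the combined weights. Then $\theta$ is sparse and $\opt_\theta(T)\ge(1-\eps)(1-2\eps)\opt(T)$.

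Consider a group $A\subseteq T_i$. Using the solution $\{c_i\}$, and a single center tending to infinity, we get $\sum_{\tau\in A}\theta_\tau\zeta_\tau\le(1+\eps)\sum_{\tau\in A}\zeta_\tau$. Within $A$, the ratio $\phi_\tau/\zeta_\tau$ varies by at most $\eps/(k+1)$. Hence
\[
\sum_{\tau\in A}\theta_\tau\phi_\tau\le(1+\eps)\sum_{\tau\in A}\Bigl(\phi_\tau+\frac{\eps\zeta_\tau}{k+1}\Bigr).
\]
Summing over the groups gives $\langle\phi,\theta\rangle\le(1+\eps)^2<1+4\eps$.
\end{proof}

\end{document}
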